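\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cpx}{\mathrm{cpx}}

\title{Transitivity and complexity of $\sB$-admissible subshifts: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kasjan, Lema\'nczyk and Zuniga Alterman proved that, for a primitive set $\sB$,
the $\sB$-admissible subshift is transitive exactly when $\sB$ is pairwise
coprime. We prove this in half a page. The obstruction to transitivity is given
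by an explicit formula, and no theorem about primes is needed. We also give short
proofs of their complexity theorems, with stronger conclusions for Behrend
subshifts and for the subshift of semi-primes.
\end{abstract}

\section{Introduction}
\subsection{Overview and motivation}
Throughout, $\sB\subset\N\setminus\{1\}$ is {\em primitive}: none of its elements
divides another. It is {\em coprime} if its elements are pairwise coprime. Let
$\cF_{\sB}$ be the set of integers having no divisor in $\sB$, and let
$\eta=\one_{\cF_{\sB}}$. If $\cF_{\sB}$ has density zero, $\sB$ is called a
{\em Behrend} set \cite{Ha}.

Two subshifts\footnote{A {\em subshift} is a closed subset of $\{0,1\}^{\Z}$
invariant under the left shift $S$. It is {\em transitive} if some orbit is dense
in it. We write $X_y$ for the orbit closure of $y$.} are attached to $\sB$. One is
the {\em $\sB$-free subshift} $X_\eta$. The other is the {\em $\sB$-admissible
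subshift} $X_{\sB}$ of all sequences with admissible support, where $A\subset\Z$
is {\em ($\sB$-)admissible} if it misses a residue class modulo every $b\in\sB$.
Always $X_\eta\subset X_{\sB}$. Sarnak \cite{Sa} showed that equality holds for
the squares of primes, and in \cite{ALR} this was extended to Erd\H{o}s sets, that
is, to infinite coprime sets with $\sum_{b\in\sB}1/b<\infty$. Equality requires
$X_{\sB}$ to be transitive, and an example in \cite{DKKL}, built on the moduli $4$
and $6$, shows that this can fail. Kasjan, Lema\'nczyk and Zuniga Alterman
\cite{KLZ} determined when it fails. For other work on $X_{\sB}$, see
\cite{KLRS}, \cite{DHK}.

\subsection{The results}
Our main purpose is a simple proof of their theorem.

\begin{Th}[{\cite[Theorem 1.4]{KLZ}}]\label{t:trans}
Let $\sB$ be primitive. Then $(X_{\sB},S)$ is transitive if and only if $\sB$ is
coprime.
\end{Th}

The difficult direction is the necessity, and the only earlier proof known to us
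is the one in \cite{KLZ}. There, two admissible sets are obtained by sieving a
long interval by all of $\sB$. To control what survives, the authors apply
Dirichlet's theorem to a family of progressions, move some of the sifted classes
by a density argument, and then analyse which progressions can be covered.

We keep the final step of \cite{DKKL} and \cite{KLZ}: a set that misses just one
class modulo $b$ has its position modulo $b$ determined. What changes is the choice
of the two sets. Among the non-coprime pairs $b<a$ in $\sB$ we minimize the
{\em larger} element, whereas \cite{KLZ} minimizes the smaller one, and we use sets
with only $a-1$ elements. The moduli $\geq a$ are then harmless by counting. The
moduli $<a$ are pairwise coprime, and the single formula \eqref{e:nr} takes care of
all of them.

Counting and the Chinese Remainder Theorem also shorten the results of \cite{KLZ}
on complexity.\footnote{The {\em complexity} $\cpx_X(n)$ is the number of blocks of
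length $n$ appearing in $X$, and $\cpx_y:=\cpx_{X_y}$.} The proof of
Theorem~\ref{t:trans} does not depend on these. Let $\PP$ be the set of primes.

\begin{Th}\label{t:behrend}
Let $\rho:\N\to\N$ satisfy $\rho(n)/n\to0$. Then there is a Behrend set
$\sB\subset\PP$ with $X_\eta=X_{\sB}$ and $\cpx_\eta(n)\geq2^{\rho(n)}$ for all
large $n$.
\end{Th}

This strengthens \cite[Theorem 1.3]{KLZ}, whose conclusion is
$\limsup_n\cpx_\eta(n)/2^{\rho(n)}\geq1$.

For $k=1,2$, let $\PP_k$ be the set of nonzero integers with exactly $k$ prime
factors, counted with multiplicity, and put
$$L_k(n):=\frac{n(\log\log n)^{k-1}}{\log n}.$$
The conjectures used below are stated in the Appendix.

\begin{Th}\label{t:primes}
As $n\to\infty$,
\begin{equation}\label{e:adm}
(2+o(1))^{L_1(n)}\leq\cpx_{X_{\PP}}(n)\leq(4+o(1))^{L_1(n)}
\end{equation}
and, for $k=1,2$,
\begin{equation}\label{e:up}
\cpx_{\one_{\PP_k}}(n)\leq(4+o(1))^{L_k(n)}.
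\end{equation}
Assuming the prime tuples conjecture if $k=1$, and Dickson's conjecture if $k=2$,
we also have
\begin{equation}\label{e:low}
\cpx_{\one_{\PP_k}}(n)\geq(2+o(1))^{L_k(n)}.
\end{equation}
\end{Th}

The estimates \eqref{e:adm} and the case $k=1$ are due to Tao
\cite[Theorem 1.1]{KLZ}, and our upper bounds follow his argument (see also
\cite{RV} on counting $\PP$-admissible sets). The case $k=2$ implies
\cite[Theorem 1.2]{KLZ}. It removes a factor of order $\log\log n$ from the
exponent of the upper bound given there, and doubles the exponent of the lower
bound.

\section{Basic facts on admissible sets}
Intervals are intervals of integers, and a block of length $n$ is identified with
its support in $[1,n]$. Subsets and translates of admissible sets are admissible.
Hence a block appears in $X_{\sB}$ exactly when its support is admissible. We use
three elementary facts.
\begin{itemize}
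\item[(F1)] A set with fewer than $b$ elements misses a class modulo $b$.
\item[(F2)] Suppose that, modulo $b$, the set $A$ misses only the class $r$ and
$A'$ misses only the class $r'$. If $A\cup(A'+m)$ misses a class modulo $b$, then
$m\equiv r-r'\pmod b$. Indeed, that class must equal both $r$ and $r'+m$.
\item[(F3)] A subshift $X$ is transitive if and only if any two blocks appearing in
$X$ appear in a common point of $X$. Indeed, a point has dense orbit exactly when
it contains every block of $X$. Conversely, the condition allows one to extend a
block successively so as to contain each of the countably many blocks of $X$, and
compactness then gives such a point.
\end{itemize}

\section{When is $X_{\sB}$ transitive? Proof of Theorem~\ref{t:trans}}
\subsection{Sufficiency}
This is the usual argument, as in \cite{KLZ}. Let $\sB$ be coprime and let
$A,A'\subset[1,n]$ be admissible. For $b\in\sB$ with $b\leq2n$, let $r_b$ and
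$r'_b$ be classes modulo $b$ missed by $A$ and $A'$, respectively. The Chinese
Remainder Theorem gives $m\geq n$ with $m\equiv r_b-r'_b\pmod b$ for all these $b$.
Then $A\cup(A'+m)$ misses $r_b$ modulo each such $b$, so it is admissible by (F1).
Its indicator contains both blocks, and (F3) applies.\qed

\subsection{Necessity}
Suppose that $\sB$ is not coprime. Let $a$ be the least element of $\sB$ such that
$\gcd(a,b)>1$ for some $b\in\sB$ with $b<a$, and fix such a $b$. The set
$\sC:=\{c\in\sB:c<a\}$ contains $b$, and it is coprime by the minimality of $a$.
For $r=0,1,\ldots,a-1$ put
\begin{equation}\label{e:nr}
n_r:=r+a\prod_{c\in\sC,\ c\nmid r}c,
\end{equation}
an empty product being $1$.

{\em No $c\in\sC$ divides $n_r$.} If $c\nmid r$, then $n_r\equiv r\not\equiv0\pmod c$.
If $c\mid r$, then the product in \eqref{e:nr} is coprime to $c$, so $c\mid n_r$
would give $c\mid a$, contrary to primitivity.

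Now let
$$A:=\{n_0,\ldots,n_{a-2}\},\qquad A':=\{n_1,\ldots,n_{a-1}\}.$$
Both sets miss the class $0$ modulo every $c\in\sC$, and both have $a-1$ elements.
By (F1), they are admissible. Moreover:
\begin{itemize}
\item Modulo $a$ we have $n_r\equiv r$. So $A$ misses only the class $-1$, and $A'$
misses only the class $0$.
\item Modulo $b$ we have $n_r\equiv r$ for $1\leq r\leq b-1$, and these $n_r$ belong
to both sets because $b-1\leq a-2$. So $A$ and $A'$ both miss only the class $0$.
\end{itemize}
If $X_{\sB}$ were transitive, then $A\cup(A'+m)$ would be admissible for some
$m\in\Z$, by (F3). By (F2),
$$m\equiv-1\pmod a\qquad\text{and}\qquad m\equiv0\pmod b.$$
This is impossible, since $\gcd(a,b)>1$.\qed

\subsection{An example and a consequence}
\begin{Remark}
For $\sB=\{4,6\}$, formula \eqref{e:nr} gives $(n_0,\ldots,n_5)=(6,25,26,27,10,29)$.
The residues are $0,1,2,3,4,5$ modulo $6$ and $2,1,2,3,2,1$ modulo $4$.
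\end{Remark}

Let $\widetilde X_\eta$ be the set of sequences lying coordinatewise below some
point of $X_\eta$. The sets $A,A'$ give directly the following fact; compare
\cite[Corollaries 1.2 and 1.4]{KLZ}.

\begin{Cor}
If $\sB$ is not coprime, then $\widetilde X_\eta\subsetneq X_{\sB}$.
\end{Cor}
\begin{proof}
The sequences $\one_A$ and $\one_{A'}$ lie in $X_{\sB}$. If both were in
$\widetilde X_\eta$, then $\cF_{\sB}$ would contain a translate of $A$ and a
translate of $A'$. The union of these translates would be admissible, which was
excluded above.
\end{proof}

\section{Behrend sets with $X_\eta=X_{\sB}$. Proof of Theorem~\ref{t:behrend}}
As in \cite{KLZ}, the set $\sB$ consists of finite groups of primes separated by
long gaps, and spare primes produce the zeros of a block. Here all groups have
about the same sum of reciprocals, so the parameters can be chosen at the outset.

Since $\sum_p1/p=\infty$, we can choose positive integers $x_1<y_1<x_2<y_2<\cdots$
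such that, for every $k$:
\begin{itemize}
\item[(a)] $\rho(n)\leq8^{-k}n$ for all $n\geq x_k$;
\item[(b)] $y_k$ is the least integer for which $I_k:=\PP\cap(x_k,y_k]$ satisfies
$\sum_{p\in I_k}1/p\geq1$;
\item[(c)] $x_{k+1}\geq2\cdot y_k!$.
\end{itemize}
Put $\sB_k:=I_1\cup\cdots\cup I_k$ and $\sB:=\bigcup_kI_k$. By (b), $|I_k|>x_k$ and
$\sum_{p\in I_k}1/p\leq3/2$. As $4^{-t}\leq1-t\leq e^{-t}$ for $0\leq t\leq1/2$,
the density of the periodic set $\cF_{\sB_k}$ satisfies
\begin{equation}\label{e:dens}
8^{-k}\leq\prod_{p\in\sB_k}\Big(1-\frac1p\Big)\leq e^{-k}.
\end{equation}
Since $\cF_{\sB}\subset\cF_{\sB_k}$ for all $k$, the set $\sB$ is Behrend.

\paragraph{Every admissible block appears in $\eta$.}
Let $A\subset[1,n]$ be admissible, and take $k$ with $x_k\geq n$. As $|I_k|>n$,
there is a surjection $p\mapsto r_p$ from $I_k$ onto $[0,n]\setminus A$. For
$p\in I_k$ we have $p>n$, so $A$ misses the class $r_p$ modulo $p$. For
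$p\in\sB_k\setminus I_k$, let $r_p$ be any class modulo $p$ missed by $A$. Choose
$0\leq m<y_k!$ with $p\mid m+r_p$ for all $p\in\sB_k$.

If $j\in[1,n]\setminus A$, then $m+j$ has a divisor in $I_k$. If $j\in A$, then
$m+j$ has no divisor in $\sB_k$. Nor has it one in $\sB\setminus\sB_k$, because
$1\leq m+j\leq x_{k+1}$ by (c). Thus the block $A$ appears in $\eta$ on
$[m+1,m+n]$, and $X_\eta=X_{\sB}$.

\paragraph{Complexity.}
Let $x_k\leq n<x_{k+1}$. By \eqref{e:dens} and (a), some interval of length $n$
contains at least $8^{-k}n\geq\rho(n)$ elements of $\cF_{\sB_k}$. They form a
$\sB$-admissible set by (F1), because all primes in $\sB\setminus\sB_k$ exceed $n$.
Its subsets are admissible too, so $\cpx_\eta(n)\geq2^{\rho(n)}$.\qed

\section{Primes and semi-primes. Proof of Theorem~\ref{t:primes}}
\subsection{Upper bounds}
Let $z=\sqrt n$. For $x\in\Z$, and for $d=1$ or $d$ a prime $\leq z$, put
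$$T_d(x):=\{j\in[1,n]:\ d\mid x+j\text{ and }(x+j)/d\text{ has no prime factor}\leq z\}.$$
The quotients $(x+j)/d$ lie among $\lceil n/d\rceil\geq\sqrt n$ consecutive
integers. So \eqref{e:sieve} gives, uniformly in $x$ and $d$,
$$|T_d(x)|\leq(2+o(1))\frac{n}{d\log(n/d)}
\leq(2+o(1))\frac nd\Big(\frac1{\log n}+\frac{2\log d}{\log^2n}\Big).$$
Let $U_1(x):=T_1(x)$ and $U_2(x):=T_1(x)\cup\bigcup_{p\leq z}T_p(x)$. By
\eqref{e:mertens}, $|U_k(x)|\leq(2+o(1))L_k(n)$. The set $U_k(x)$ depends only on
$x$ modulo $(\lfloor z\rfloor!)^2$, and this modulus is at most
$n^{\sqrt n}=2^{o(L_k(n))}$. Hence at most $(4+o(1))^{L_k(n)}$ sets are contained
in some $U_k(x)$.

Every $\PP$-admissible subset of $[1,n]$ lies in some $U_1(x)$, by the Chinese
Remainder Theorem. This gives the upper bound in \eqref{e:adm}. An element of
$\PP_k$ of absolute value greater than $n$ has fewer than $k$ prime factors
$\leq z$, counted with multiplicity. So the block of $\one_{\PP_k}$ on $[x+1,x+n]$
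is a subset of $U_k(x)$, except possibly for the $3n$ intervals that meet $[-n,n]$.
This gives \eqref{e:up}.

\subsection{Lower bounds for primes}
The primes in $(n,2n]$ form a $\PP$-admissible set: they miss the class $0$ modulo
each $p\leq n$, and (F1) covers $p>n$. There are $(1+o(1))L_1(n)$ of them, and
taking subsets gives the lower bound in \eqref{e:adm}. Then \eqref{e:low} for $k=1$
follows from the next lemma. The lemma is known, and goes back to Schinzel
\cite{Sch}; the idea of enlarging $A$ is used in \cite[Section 5.2]{KLZ}.

\begin{Lemma}
Under the prime tuples conjecture, every $\PP$-admissible block $A\subset[1,n]$
appears in $\one_{\PP_1}$.
\end{Lemma}
\begin{proof}
Choose distinct primes $\ell_i>n$ for $i\in[1,n]\setminus A$, and let
$K=n+\sum_i\ell_i$. For every prime $p\leq K$ fix a class $r_p$ missed by $A$,
taking $r_{\ell_i}=i$. For each $i$ and each class $s\not\equiv i\pmod{\ell_i}$,
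adjoin to $A$ one integer that is congruent to $s$ modulo $\ell_i$ and avoids $r_p$
modulo all the other primes $p\leq K$. The resulting set $H$ has at most $K$
elements, so it is $\PP$-admissible by (F1). Modulo $\ell_i$ it misses only the
class $i$. Take a large $x$ with $x+H\subset\PP$. Then $x+H$ misses $0$ modulo
$\ell_i$. Hence $\ell_i\mid x+i$, and $x+i$ is composite.
\end{proof}

\subsection{Lower bound for semi-primes}
For $x\geq0$ let
$$G(x):=\{j\in[1,n]:\ x+j=pq\text{ for some primes }p\leq n<q\}.$$
To exclude the unwanted positions we use congruences modulo auxiliary primes, a
standard device (see e.g.\ \cite{BFT}).

\begin{Lemma}\label{l:semi}
Under Dickson's conjecture, every block $A\subset G(x)$ appears in $\one_{\PP_2}$.
\end{Lemma}
\begin{proof}
For $j\in A$ write $x+j=p_jq_j$ with primes $p_j\leq n<q_j$. Choose distinct primes
$\ell_i>n$ for $i\in[1,n]\setminus A$, and put $M=(n!)^2\prod_i\ell_i^3$. Take $y$
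with $y\equiv x\pmod{(n!)^2}$ and $y\equiv-i\pmod{\ell_i^3}$ for all $i$. The
polynomials
$$f_j(t):=(y+j+Mt)/p_j,\qquad j\in A,$$
have integer coefficients. No prime $p$ divides their product for all $t$:
\begin{itemize}
\item if $p\leq n$, then $pp_j\mid(n!)^2$, so $f_j(t)\equiv q_j\not\equiv0\pmod p$;
\item if $p=\ell_i$, then $p_jf_j(t)\equiv j-i\not\equiv0\pmod p$;
\item otherwise $p\nmid M$, so each $f_j$ has one root modulo $p$, and $|A|\leq n<p$.
\end{itemize}
Hence, for some $t$, all the $f_j(t)$ are prime. Then $y+Mt+j\in\PP_2$ for $j\in A$,
while $\ell_i^3\mid y+Mt+i$ for $i\in[1,n]\setminus A$.
\end{proof}

It remains to find a large $G(x)$. Fix $0<\varepsilon<1$ and let
$K=\lfloor n^\varepsilon\rfloor$. By the Prime Number Theorem and \eqref{e:mertens},
the number of products $pq\leq Kn$ of primes $p\leq\sqrt K$ and $q>n$ is
$$\sum_{p\leq\sqrt K}\big(\pi(Kn/p)-\pi(n)\big)
\geq(1+o(1))\frac{Kn}{\log(Kn)}\sum_{p\leq\sqrt K}\frac1p
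=(1+o(1))\frac{K\,L_2(n)}{1+\varepsilon}.$$
So one of the $K$ sets $G(0),G(n),\ldots,G((K-1)n)$ has at least
$(1+o(1))L_2(n)/(1+\varepsilon)$ elements. As $\varepsilon$ is arbitrary,
Lemma~\ref{l:semi} gives \eqref{e:low} for $k=2$.\qed

\section{Appendix}
The following classical material is needed only for Theorem~\ref{t:primes}.

\paragraph{Primes.} The Prime Number Theorem $\pi(x)\sim x/\log x$ and Mertens'
estimates
\begin{equation}\label{e:mertens}
\sum_{p\leq x}\frac1p=\log\log x+O(1),\qquad
\sum_{p\leq x}\frac{\log p}p=\log x+O(1)
\end{equation}
can be found in \cite[\S\S2.2, 6.2]{MV}.

\paragraph{The large sieve.} Let $R>1$, and let $E$ be a subset of $N$ consecutive
integers that misses a class modulo every prime $p\leq R$. Then
$$|E|\leq\frac{N+R^2}{\sum_{q\leq R}\mu^2(q)/\varphi(q)}\leq\frac{N+R^2}{\log R},$$
see \cite[Theorem 7.14]{IK} and \cite[(3.18)]{MV}. If $E$ misses a class modulo
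every prime $p\leq\sqrt N$, the choice $R=\sqrt N/\log N$ gives
\begin{equation}\label{e:sieve}
|E|\leq(2+o(1))\frac N{\log N}\qquad(N\to\infty).
\end{equation}

\paragraph{Conjectures.} Let $f_1,\ldots,f_s\in\Z[t]$ be linear polynomials with
positive leading coefficients, such that no prime divides $f_1(t)\cdots f_s(t)$ for
all $t\in\Z$. {\em Dickson's conjecture} \cite{Di} asserts that
$f_1(t),\ldots,f_s(t)$ are simultaneously prime for infinitely many $t\in\N$. The
{\em prime tuples conjecture} is the monic case: if $H$ is finite and
$\PP$-admissible, then $x+H\subset\PP$ for infinitely many $x\in\N$. It also follows
from the Hardy--Littlewood conjecture assumed in \cite[Theorem 1.1]{KLZ}.

\end{document}
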